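\documentclass[pra,twocolumn,a4paper]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cS}{{\cal S}}

\begin{document}

\title{The number of invariants needed to detect entanglement: one, three or infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many polynomial invariants, each non-negative on separable states, are needed so that every entangled symmetric $N$-qubit state makes one of them negative. One is known to suffice for $N=2$. We prove that exactly three are needed for $N=3$, and that for $N\geq 4$ every finite list misses an open set of entangled states, whatever the degrees of its members. The classification extends to (i) all multipartite systems, (ii) all bipartite systems and (iii) symmetric states of qudits. It lowers the known qubit-qutrit criterion from four inequalities to the optimal three, and it disproves two conjectures of Chen and \DJ okovi\'c in every system of total dimension greater than six.
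\end{abstract}

\maketitle

\section{Introduction}

Whether a composite quantum system is entangled does not depend on the bases used for its parts. It is therefore natural to look for signatures of entanglement among the {\em local invariants}, the polynomials in the density matrix that are constant under local unitary operations. An invariant of degree $k$ is the mean value of an observable on $k$ copies of the state~\cite{Hor03}. If it is non-negative on separable states, a negative value certifies entanglement. We call a list of such quantities {\em complete} if it certifies every entangled state.

Usha Devi, Uma, Prabhu and Sudha~\cite{UUPS} found three combinations of Makhlin's invariants~\cite{Mak02} that are non-negative on separable symmetric two-qubit states, and proved them complete for a special class of density matrices. A necessary and sufficient condition for all symmetric two-qubit states followed in Ref.~\cite{UUPR}. Augusiak, Demianowicz and Horodecki~\cite{ADH} showed that one invariant, the determinant of the partial transpose, decides the entanglement of any two qubits. Positivity of the partial transpose (PPT) also characterizes separability for a qubit and a qutrit~\cite{Per96,HHH96} and for three symmetric qubits~\cite{ESBL}. It can be written as a finite list of invariant inequalities~\cite{Nev21}, and the recent criterion of Zhang and Xie~\cite{ZX26} uses four. From four symmetric qubits on, PPT entangled states appear~\cite{Tur12}.

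Chen and \DJ okovi\'c~\cite{CD13} conjectured that in every finite-dimensional system the separable states are the solutions of finitely many simultaneous polynomial inequalities $f_i\geq0$ (their Conjecture~1), and that the $f_i$ can be taken to be local invariants (their Conjecture~2; we number the two in order of appearance). Fawzi~\cite{Faw21} has ruled out finite semidefinite representations beyond $2\otimes3$, but his theorem concerns linear matrix inequalities and does not address arbitrary polynomials. Fraser {\em et al.}~\cite{Fra26} have recently constructed a countably infinite complete list of invariants for every bipartite system. In this paper we find the least size of a complete list in all cases. It is one, three or infinity.

Section~\ref{sec:inv} fixes the definitions and recalls the two-qubit case. In Sec.~\ref{sec:three} we prove that three invariants are sufficient and necessary for three symmetric qubits, and for a qubit and a qutrit. Section~\ref{sec:N} contains our main result, that no finite list is complete for four or more symmetric qubits. In Sec.~\ref{sec:ex} we treat the remaining multipartite, bipartite and symmetric qudit systems. The results are collected in Sec.~\ref{sec:con}.

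\section{Entanglement invariants and complete criteria}
\label{sec:inv}

By a {\em system} $\cH$ we mean either a space $\C^{d_1}\otimes\cdots\otimes\C^{d_N}$ or the symmetric subspace of $(\C^d)^{\otimes N}$, with $N\geq2$ and all local dimensions at least two. The symmetric subspace of $N$ qubits, of dimension $N+1$, is written $\cH_N$. States need not be normalized. A state is {\em separable} if it is a sum of operators $|\psi\rangle\langle\psi|$ with fully product vectors $\psi\in\cH$, and {\em entangled} otherwise. The separable states and zero form a closed convex cone $\cS$.

We shall use two standard facts.

(F1) {\em The cone $\cS$ has non-empty interior among the Hermitian operators on $\cH$. A point $\rho\in\cS$ lies on its boundary iff $\Tr(W\rho)=0$ for some Hermitian $W\neq0$ on $\cH$ with non-negative mean value in all product vectors. Every such $W$ has $\Tr W>0$.}

Indeed, the monomials in complex variables and their conjugates are linearly independent, so only $W=0$ has zero mean value in all product vectors. Thus $\cS$ spans the Hermitian operators, and the second statement is the supporting hyperplane theorem. By Schur's lemma the identity $\openone$ of $\cH$ is proportional to the uniform average of the pure product states, which gives $\Tr W>0$. In particular $\openone$ is an interior point of $\cS$.

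(F2) {\em A state on $\cH_N$ that is separable across one bipartition of the qubits is separable.}

To see this, note that each vector in a decomposition of the state lies in $\cH_N$, so all its qubits have the same reduced state $\eta$. If the vector is a product across the cut, two qubits on opposite sides are in the state $\eta\otimes\eta$. Their exchange operator has mean value $\Tr\eta^2=1$, so $\eta$ is pure and the vector is of the form $u^{\otimes N}$.

A {\em polynomial witness} is a real polynomial $f$ on the Hermitian operators that is non-negative on normalized separable states. Multiplying its terms by powers of $\Tr\rho$, we may and do take $f$ homogeneous, so that $f\geq0$ on $\cS$. A list $f_1,\ldots,f_k$ of witnesses is complete when, for all states $\rho$,
\begin{equation}
\rho\ \text{is entangled}\iff \min_i f_i(\rho)<0 .
\end{equation}
Let $\nu(\cH)$ be the least size of a complete list, with $\nu=\infty$ if no finite list is complete. Our upper bounds will be attained by local invariants, while our lower bounds hold for arbitrary polynomials. Requiring invariance therefore does not change $\nu$.

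Let $\rho^\Gamma$ be the partial transpose of $\rho$ on the first particle. We denote by $E_k(\rho)$ the $k$th elementary symmetric function of its eigenvalues,
\begin{equation}
\det(\openone+x\rho^\Gamma)=\sum_k E_k(\rho)\,x^k .
\end{equation}
Each $E_k$ is a local invariant and a polynomial witness.

For a symmetric two-qubit state with mean spin vector $s$ and correlation matrix $T$, the invariants considered in Ref.~\cite{UUPS} include
\begin{align}
I_1&=\det T, & I_4&=s^{T}s,\nonumber\\
I_{12}&=s^{T}Ts, & I_{14}&=2\,s^{T}({\rm adj}\,T)\,s .
\end{align}
That paper asked whether the witnesses $I_{12}$, $I_{14}$ and $I_{12}-I_4^2$ are complete. They are not, even among states with $s\neq0$. Take $s=(0,0,\frac16)$, $T_{ii}=\frac13$, $T_{13}=T_{31}=\frac12$, and all other entries zero. The part of $\rho$ that does not involve $s$ has eigenvalues $\frac1{12},\frac13,\frac7{12}$ on $\cH_2$, and the remaining part has norm $\frac1{12}$, so $\rho$ is a state. All three witnesses are positive, since $I_4=\frac1{36}$, $I_{12}=\frac1{108}$ and $I_{14}=\frac1{162}$. Yet $T$ has the eigenvalue $-\frac16$, whereas $T\geq0$ for separable symmetric states.

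The results of Refs.~\cite{UUPR,ADH} show that the single invariant
\begin{equation}
16\,E_4=\det(T-ss^{T})=I_1-\tfrac12 I_{14}
\end{equation}
is complete. Thus $\nu(\cH_2)=\nu(\C^2\otimes\C^2)=1$.

\section{Characterization of separable symmetric three-qubit states}
\label{sec:three}

Since $\cH_3\subset\C^2\otimes\cH_2$ and $\dim\cH_2=3$, fact (F2) makes three symmetric qubits a special case of a qubit and a qutrit. There a state is entangled iff $\rho^\Gamma$ has a negative eigenvalue~\cite{HHH96}. Write $(n_-,n_0,n_+)$ for the numbers of negative, zero and positive eigenvalues. The following lemma is known~\cite{ADH,SCZ}. We include a short proof, based on the reduction of Kraus {\em et al.}~\cite{KCKL}.

\medskip
\noindent{\bf Lemma 1:} Let $\rho\geq0$ act on $\C^2\otimes\C^d$, and suppose that $X=\rho^\Gamma$ has a negative eigenvalue. For $d=2$ the inertia of $X$ is $(1,0,3)$. For $d=3$ it is $(1,0,5)$, $(1,1,4)$, $(1,2,3)$ or $(2,0,4)$.

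\noindent{\bf Proof:} The inertias with $n_-+n_0<d$ are all listed, so suppose $n_-+n_0\geq d$. Every $d$-dimensional subspace contains a product vector $a\otimes b$, because the $d$ linear conditions on $b$ have a determinant that is a binary form in $a$. As $X$ is non-negative on product vectors, a product vector in its non-positive spectral subspace lies in its kernel. We may take this vector to be $|0\rangle\otimes b$. Write
\begin{equation}
X=\begin{pmatrix}A&B\\B^\dag&C\end{pmatrix},\qquad
\rho=\begin{pmatrix}A&B^\dag\\B&C\end{pmatrix}.
\end{equation}
Then $Ab=B^\dag b=0$, and $\rho\geq0$ gives $Bb=0$. Since $C\geq0$, we can complete $b$ to a basis by vectors orthogonal to $Cb$. This shows that $X$ is congruent to $X'\oplus{\rm diag}(0,\langle b|C|b\rangle)$, where $X'$ is the partial transpose of a positive semidefinite operator on $\C^2\otimes\C^{d-1}$. For $d=2$ we get $X\geq0$, a contradiction. For $d=3$ the inertia of $X'$ is then $(1,0,3)$, and $n_-+n_0\geq3$ leaves only $(1,2,3)$ for $X$. \hfill$\Box$

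\medskip
\noindent{\bf Theorem 1:} A qubit-qutrit state, and in particular a symmetric three-qubit state, is entangled iff
\begin{equation}
\min(E_4,E_5,E_6)<0 .
\end{equation}

\noindent{\bf Proof:} Let $\rho$ be entangled and $X=\rho^\Gamma$. For the first three inertias of Lemma~1, the product of the non-zero eigenvalues is negative and equals $E_6$, $E_5$ and $E_4$ respectively. For the inertia $(2,0,4)$ put $Y=X^{-1}$. Then $E_6>0$ and
\begin{equation}
E_5=E_6\Tr Y,\quad E_4=\tfrac12E_6\left[(\Tr Y)^2-\Tr Y^2\right].
\end{equation}
It suffices to show that $\Tr Y\geq0$ implies $\Tr Y^2>(\Tr Y)^2$.

(i) We claim that $Y$ is not positive definite on any two-dimensional subspace $U$ that is contained in some $a\otimes\C^3$ or equals some $\C^2\otimes b$.

In both cases there is a three-dimensional subspace $V\perp U$ on which the form $X$ is non-negative. In the first case take $V=a^\perp\otimes\C^3$. In the second, apply Lemma~1 with $d=2$ to the compression of $\rho$ to $\C^2\otimes b^\perp$. For $u\in U$ and $v\in V$ we have
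\begin{equation}
\langle Yu+v|X|Yu+v\rangle=\langle u|Y|u\rangle+\langle v|X|v\rangle .
\end{equation}
If $Y$ were positive definite on $U$, the sum $YU+V$ would be direct, and $X$ would be non-negative on a five-dimensional subspace. This contradicts $n_-=2$.

(ii) Expand $Y=\sum_{\mu=0}^3\sigma_\mu\otimes Y_\mu$ in Pauli matrices, with $\sigma_0$ the identity. By (i), each of the matrices $Y_0\pm Y_i$, $i=1,2,3$, has at most one positive eigenvalue. Let $m_1\geq m_2\geq m_3$ be the eigenvalues of $Y_0$, with orthonormal eigenvectors $b_1,b_2,b_3$. The forms $Y_0+Y_3$ and $Y_0-Y_3$ are each non-positive on a plane, and two planes in $\C^3$ share a non-zero vector. Hence $m_3\leq0$. With $m=\max(m_2,0)$, our assumption gives $m_1\geq0$ and
\begin{equation}
\label{trY}
0\leq\Tr Y\leq2(m_1+m).
\end{equation}
Again by (i), the qubit operator $m_1\sigma_0+\sum_i\langle b_1|Y_i|b_1\rangle\sigma_i$ is not positive definite. After a rotation of the qubit we may therefore assume that $\langle b_1|Y_3|b_1\rangle\geq m_1$.

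(iii) Let $Z_\mu$ be the compression of $Y_\mu$ to the span of $b_1,b_2$. The largest eigenvalue $\lambda$ of $Z_3$ is at least $m_1$. We claim that
\begin{equation}
\label{Z}
\sum_{\mu=0}^3\Tr Z_\mu^2\geq2(m_1+m)^2 .
\end{equation}
If $m_2\leq0$, the terms $\mu=0$ and $\mu=3$ are each at least $m_1^2$, which is enough. If $m_2>0$, then $Z_0$ is positive definite and $Z_0\pm Z_i$ are not. So $Z_0^{-1/2}Z_iZ_0^{-1/2}$ has one eigenvalue $\geq1$ and one $\leq-1$, and $\det Z_i\leq-m_1m_2$. It follows that $\Tr Z_i^2\geq2m_1m_2$ for $i=1,2$, and that
\begin{equation}
\Tr Z_3^2\geq\lambda^2+\frac{m_1^2m_2^2}{\lambda^2}\geq m_1^2+m_2^2 ,
\end{equation}
because $(\lambda^2-m_1^2)(\lambda^2-m_2^2)\geq0$. Adding $\Tr Z_0^2=m_1^2+m_2^2$ proves Eq.~(\ref{Z}).

Finally,
\begin{equation}
\Tr Y^2=2\sum_\mu\Tr Y_\mu^2>2\sum_\mu\Tr Z_\mu^2 ,
\end{equation}
since equality would give $Y_\mu b_3=0$ for all $\mu$, whereas $Y$ is invertible. Equations~(\ref{trY}) and (\ref{Z}) now yield $\Tr Y^2>(\Tr Y)^2$. \hfill$\Box$

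\medskip
The inequality $E_3\geq0$ in the criterion of Ref.~\cite{ZX26} is thus redundant. No other choice of polynomials shortens the list further. The first step of the proof adapts the familiar observation that one polynomial inequality cannot describe a corner of a polygon~\cite{GH03}.

\medskip
\noindent{\bf Theorem 2:} No two polynomial witnesses are complete for symmetric three-qubit states.

\noindent{\bf Proof:} For $u\in\C^2$ let $P(u)=(|u\rangle\langle u|)^{\otimes3}$. Then $P(u)^\Gamma=|\tilde u\rangle\langle\tilde u|$ with $\tilde u=u^*\otimes u\otimes u$. Take pairwise non-parallel vectors $u_1,\ldots,u_4$, and non-zero linear forms $\ell_j$ vanishing at $u_j$. For distinct $j,k,l$, the product $\ell_j(u)^*\ell_k(u)\ell_l(u)$ is linear in $\tilde u$ and vanishes at exactly three of the four vectors. So $\tilde u_1,\ldots,\tilde u_4$ are linearly independent. The same argument without the conjugation applies to the $u_j^{\otimes3}$, so
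\begin{equation}
\rho_0=\sum_{j=1}^4P(u_j)
\end{equation}
is positive definite on $\cH_3$.

The vectors $\tilde u$ span $\C^2\otimes\cH_2$, so we can choose $u_5,u_6$ such that $\tilde u_1,\ldots,\tilde u_6$ form a basis. For small real $x,y$, the operator
\begin{equation}
\rho(x,y)=\rho_0+xP(u_5)+yP(u_6)
\end{equation}
is a state whose partial transpose is congruent to ${\rm diag}(1,1,1,1,x,y)$. It is separable iff $x\geq0$ and $y\geq0$.

Suppose that $f,g$ are complete and that $g(\rho_0)>0$. Near the origin we then have $f(\rho(x,y))\geq0$ iff $x,y\geq0$. By continuity the polynomial $f(\rho(x,0))$ vanishes for small $x>0$, hence for all $x$. But it must be negative for small $x<0$. Therefore $g(\rho_0)=0$, and likewise $f(\rho_0)=0$. By continuity this holds for all $u_1,\ldots,u_4$.

Extend $f$ to a complex polynomial on all operators on $\cH_3$. The polynomial
\begin{equation}
\label{polar}
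f\Big(\sum_{j=1}^4(u_jv_j^{T})^{\otimes3}\Big)
\end{equation}
in the components of $u_j,v_j\in\C^2$ vanishes whenever $v_j=u_j^*$ for all $j$, so it vanishes identically. The same is true for $g$. Now let $u_jv_j^{T}$ run through $|0\rangle\langle0|$, $|0\rangle\langle1|$, $|1\rangle\langle0|$ and $|1\rangle\langle1|$. The argument in Eq.~(\ref{polar}) becomes the density operator of $|000\rangle+|111\rangle$. Both witnesses vanish on this entangled state, a contradiction. \hfill$\Box$

\medskip
A complete list for a qubit and a qutrit restricts to one for $\cH_3$. We conclude that {\em exactly three invariants are needed in both systems}: $\nu(\cH_3)=\nu(\C^2\otimes\C^3)=3$.

\section{Separable symmetric states of four or more qubits}
\label{sec:N}

The obstruction to a finite criterion is a curve of separable states that first runs along the boundary of $\cS$ and then enters its interior. In real algebraic geometry, a boundary that continues algebraically into the interior is a standard obstruction to a description by simultaneous inequalities; see Ref.~\cite{ABR}, and Sinn~\cite{Sinn} for applications to convex hulls of curves. We need a version that also applies to curves of singular states.

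Call $(\rho(t),\sigma)$ an {\em obstructing pair} if $\sigma\in\cS$, the operator $\rho(t)$ is polynomial in $t$ and lies in $\cS$ for all $t$ in an open interval $J$, and there are non-empty open intervals $J_1,J_2\subset J$ such that:

(a) for each $t\in J_1$, the operator $\rho(t)+\epsilon\sigma$ is an entangled state for all $\epsilon<0$ close enough to zero;

(b) for each $t\in J_2$, the operator $\rho(t)+\epsilon\sigma$ is separable for all real $\epsilon$ close enough to zero.

\medskip
\noindent{\bf Lemma 2:} Suppose that a system has an obstructing pair. Then for any finite list of polynomial witnesses there is a non-empty open set of full-rank entangled states on which all of them are non-negative. These states can be taken to be PPT across every bipartition.

\noindent{\bf Proof:} Add to the list the elementary symmetric functions of the eigenvalues of all partial transposes. These are polynomial witnesses, and a state on which they are all non-negative is PPT. Discard the polynomials that vanish identically, and call the others $f_1,\ldots,f_k$. By (F1) there is a positive definite $\tau\in\cS$ with $f_i(\tau)\neq0$ for all $i$. Since $f_i$ is homogeneous, $f_i(\rho(t)+\epsilon\sigma+y\tau)$ is a non-zero polynomial in $t,\epsilon,y$. Extract its lowest terms, first in $y$ and then in $\epsilon$:
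\begin{align}
f_i(\rho(t)+\epsilon\sigma+y\tau)&=y^{a_i}G_i(t,\epsilon)+O(y^{a_i+1}),\nonumber\\
G_i(t,\epsilon)&=\epsilon^{k_i}h_i(t)+O(\epsilon^{k_i+1}),
\end{align}
where the polynomial $h_i$ is not zero.

Letting $y\to0^+$ shows that $G_i(t,\epsilon)\geq0$ whenever $\rho(t)+\epsilon\sigma\in\cS$. Letting $\epsilon\to0^+$ then gives $h_i\geq0$ on $J$. At a point of $J_2$ where $h_i\neq0$, condition (b) makes $G_i$ non-negative for both signs of $\epsilon$. Hence every $k_i$ is even.

Choose $t_0\in J_1$ that is a root of none of the $h_i$. For $\epsilon_0<0$ close enough to zero, all the $G_i(t_0,\epsilon_0)$ are positive, and $\rho(t_0)+\epsilon_0\sigma$ is an entangled state by (a). For small $y>0$, the operator $\rho(t_0)+\epsilon_0\sigma+y\tau$ is therefore positive definite, lies outside the closed set $\cS$, and has $f_i>0$ for all $i$. These three conditions persist in a neighbourhood. \hfill$\Box$

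\medskip
\noindent{\bf Theorem 3:} For every $N\geq4$ the system $\cH_N$ has an obstructing pair. In particular $\nu(\cH_N)=\infty$.

\noindent{\bf Proof:} We use the usual correspondence between linear witnesses and non-negative polynomials (see, e.g., Ref.~\cite{BBG}). For $z\in\C$ let $|z\rangle=(|0\rangle+z|1\rangle)^{\otimes N}$. The map $W\mapsto p(z)=\langle z|W|z\rangle$ identifies the Hermitian operators on $\cH_N$ with the space ${\cal P}_N$ of real-valued polynomials of degree at most $N$ in each of $z$ and $z^*$. By continuity, $W$ is non-negative on all product vectors of $\cH_N$ iff $p\geq0$ on $\C$.

(i) {\em The curve.} Write $N=n+2l$ with $n\in\{4,5\}$ and $l\geq0$. For $t\in J=(2,4)$ define the distinct real numbers
\begin{equation}
(r_1,\ldots,r_{n-1})=\begin{cases}(1,\,2,\,-t),&n=4,\\(1,\,4,\,-2,\,-t),&n=5.\end{cases}
\end{equation}
Let $\omega=e^{2\pi i/3}$. Fix distinct radii $c_1,\ldots,c_l\in(0,1)$, and a set $D$ consisting of $2N+1$ points on each circle $|z|=c_j$. Put $\sigma=\openone$ and
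\begin{equation}
\label{curve}
\rho(t)=\sum_{j=1}^{n-1}\sum_{k=0}^2|\omega^kr_j\rangle\langle\omega^kr_j|+\sum_{z\in D}|z\rangle\langle z| .
\end{equation}
This operator is separable and polynomial in $t$. It involves at least $N+1$ distinct points, so it is positive definite on $\cH_N$ by the Vandermonde determinant. By (F1), $\rho(t)$ is a boundary point of $\cS$ iff some non-zero $p\geq0$ in ${\cal P}_N$ vanishes at all the points in Eq.~(\ref{curve}). We now determine when such a $p$ exists.

(ii) {\em Removal of the circles.} On the circle $|z|=c_j$, such a $p$ is a trigonometric polynomial of degree at most $N$ with $2N+1$ zeros, so it vanishes on the whole circle. Regard $p$ as a polynomial in independent variables $z$ and $w=z^*$. It then vanishes on the curve $zw=c_j^2$, and is divisible by the irreducible polynomial $zw-c_j^2$. The quotient is non-negative outside the circle and non-positive inside. It therefore vanishes on the circle too, and is divisible again. Thus
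\begin{equation}
p(z)=q(z)\prod_{j=1}^l(|z|^2-c_j^2)^2 ,
\end{equation}
where $q\in{\cal P}_n$ is non-zero and non-negative. It vanishes at all $\omega^kr_j$, because $|r_j|\geq1$. Conversely, every such $q$ gives a suitable $p$.

(iii) {\em Reduction to one real variable.} Averaging $q$ over the group generated by $z\mapsto\omega z$ and $z\mapsto z^*$ preserves these properties. Since $n\leq5$, an invariant element of ${\cal P}_n$ has the form
\begin{equation}
q(z)=\sum_{k=0}^na_k|z|^{2k}+{\rm Re}(z^3)\sum_{k=0}^{n-3}b_k|z|^{2k}
\end{equation}
with arbitrary real coefficients. Its restriction $F(r)$ to the real line is an arbitrary real polynomial of degree at most $2n$ without the terms $r$ and $r^{2n-1}$. Moreover,
\begin{equation}
q(re^{i\phi})=\frac{1+\cos3\phi}{2}F(r)+\frac{1-\cos3\phi}{2}F(-r),
\end{equation}
so $q\geq0$ on $\C$ iff $F\geq0$ on the real line.

A non-negative $F$ that vanishes at the $r_j$ must be
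\begin{equation}
F(r)=(Q_0+Q_1r+Q_2r^2)\prod_{j=1}^{n-1}(r-r_j)^2 .
\end{equation}
Put $\alpha=\sum_jr_j$ and $\beta=\sum_j1/r_j$. Explicitly,
\begin{equation}
\alpha=3-t,\qquad
\beta=\begin{cases}\frac32-\frac1t,&n=4,\\[2pt] \frac34-\frac1t,&n=5,\end{cases}
\end{equation}
so $\beta>0$ on $J$. The absence of the terms $r$ and $r^{2n-1}$ means $Q_1=2\beta Q_0$ and $Q_1=2\alpha Q_2$. The quadratic factor is therefore a multiple of
\begin{equation}
Q(r)=\alpha+2\alpha\beta\,r+\beta r^2 ,
\end{equation}
whose discriminant is $4\alpha\beta(\alpha\beta-1)$.

(iv) {\em The two intervals.} On $J_1=(2,3)$ we have $0<\alpha\beta<1$. For $n=5$ this holds because both factors lie in $(0,1)$. For $n=4$ both are positive and
\begin{equation}
1-\alpha\beta=\frac{3(t-1)(t-2)}{2t}>0 .
\end{equation}
Hence $Q>0$, and we obtain a non-zero $W$ that is non-negative on product vectors and has $\Tr(W\rho(t))=0$. For $\epsilon<0$ close to zero, $\rho(t)+\epsilon\openone$ is still positive definite, while
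\begin{equation}
\Tr[W(\rho(t)+\epsilon\openone)]=\epsilon\Tr W<0 .
\end{equation}
This is condition (a).

On $J_2=(3,4)$ we have $\alpha\beta<0$. Then $Q$ takes both signs, and no non-zero $F$ of the required form is non-negative. So $\rho(t)$ is an interior point of $\cS$, which is condition (b). \hfill$\Box$

\medskip
In other words, {\em for four or more symmetric qubits, every finite list of polynomial witnesses leaves undetected a set of entangled states of positive volume}.

\section{Examples beyond symmetric qubits}
\label{sec:ex}

An obstructing pair remains one under any isometric embedding of a system that preserves both separability and entanglement. Enlarging the local spaces is such an embedding. For distinguishable particles, so is adding a particle in a fixed pure state. Three constructions therefore cover all remaining systems.

\subsection{Three or more distinguishable particles}

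It is enough to treat three qubits. We use GHZ-diagonal states, whose separability has been studied in Refs.~\cite{Guh11,HK17} and related to trigonometric moments in Ref.~\cite{QZ26}. The cubic curve that appears is the one used by Sinn~\cite{Sinn} for the Barvinok-Novik orbitope. Let
\begin{align}
K&=|001\rangle\langle110|+|010\rangle\langle101|+|100\rangle\langle011|+{\rm h.c.},\nonumber\\
L&=|000\rangle\langle111|+{\rm h.c.},
\end{align}
and for $t\in J=(-1,1)$ put
\begin{equation}
\rho(t)=\openone+tK+(4t^3-3t)L,\qquad\sigma=\openone .
\end{equation}
With $t=\cos\theta$, this is the average of the unnormalized product states $(|0\rangle+e^{\pm i\theta}|1\rangle)^{\otimes3}$ over the sign and over the application of $\sigma_3$ to an even number of qubits. Hence $\rho(t)$ is separable. Since $\rho(0)=\openone$ is an interior point of $\cS$, condition (b) holds on an interval around zero.

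For $t\in J_1=(\frac12,1)$, the eigenvalues $1\pm\cos\theta$ and $1\pm\cos3\theta$ of $\rho(t)$ are positive. The operator
\begin{equation}
W=2t^3\openone-(4t^2-1)K+L
\end{equation}
satisfies $\Tr(W\rho(t))=0$ and $\Tr W>0$. Condition (a) follows once we show that $W$ is non-negative on product vectors.

Take a normalized product vector with Bloch angles $(\vartheta_j,\phi_j)$. Set $\kappa=\prod_j\sin\vartheta_j\in[0,1]$ and $\theta_j=\phi_1+\phi_2+\phi_3-2\phi_j$. Then $4\langle W\rangle=8t^3(1-\kappa)+\kappa R$, where
\begin{equation}
R=8t^3-(4t^2-1)\sum_{j=1}^3\cos\theta_j+\cos(\theta_1+\theta_2+\theta_3).
\end{equation}
Put $z_0=1$ and $z_j=z_{j-1}e^{i\theta_j}$, and let $\xi=z_0-2tz_1+z_2$ and $\zeta=z_1-2tz_2+z_3$. Direct expansion gives
\begin{equation}
R=t(|\xi|^2+|\zeta|^2)+{\rm Re}(\xi\zeta^*),
\end{equation}
which is non-negative for $t\geq\frac12$.

\subsection{Bipartite systems of dimension greater than six}

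Every such system contains $\C^2\otimes\C^4$ or $\C^3\otimes\C^3$, up to the order of the factors. Grouping four qubits in two ways gives
\begin{align}
\cH_4&\subset\C^2\otimes\cH_3\cong\C^2\otimes\C^4,\nonumber\\
\cH_4&\subset\cH_2\otimes\cH_2\cong\C^3\otimes\C^3 .
\end{align}
By (F2), both embeddings preserve separability and entanglement. The obstructing pair of Theorem~3 for $N=4$ therefore serves for both systems. Its states have rank five, but Lemma~2 still produces an open set of full-rank states in the larger space.

\subsection{Symmetric states of qudits}

Let $d\geq3$ and $N\geq2$. Grouping $2N$ qubits in pairs places $\cH_{2N}$ inside the symmetric subspace of $\cH_2^{\otimes N}\cong(\C^3)^{\otimes N}$, and so inside that of $(\C^d)^{\otimes N}$. Fact (F2) applies again, and Theorem~3 supplies an obstructing pair because $2N\geq4$.

Together with Secs.~\ref{sec:inv}--\ref{sec:N}, these constructions prove the following classification.

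\medskip
\noindent{\bf Theorem 4:} For every system $\cH$, up to the order of its factors,
\begin{equation}
\nu(\cH)=\begin{cases}
1,&\cH=\cH_2\ \text{or}\ \C^2\otimes\C^2,\\
3,&\cH=\cH_3\ \text{or}\ \C^2\otimes\C^3,\\
\infty,&\text{otherwise}.
\end{cases}
\end{equation}
The finite values are attained by local invariants. In all other cases, every finite list of polynomial witnesses fails on a non-empty open set of PPT entangled states.

\section{Conclusions}
\label{sec:con}

We have found exactly how far the detection of entanglement by the signs of finitely many invariants can be carried. The invariant $E_4$ suffices for two qubits. The three invariants $E_4,E_5,E_6$ suffice for three symmetric qubits and for a qubit and a qutrit, and no two polynomials do. Every other system needs infinitely many. Since a matrix is positive semidefinite iff its principal minors are non-negative, this also excludes complete criteria made of finitely many matrix inequalities whose entries are polynomials in the state.

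Both conjectures of Ref.~\cite{CD13} on polynomial descriptions of the separable states are therefore false whenever $d_1\cdots d_N>6$. For $d_1d_2>6$, the complete family of Ref.~\cite{Fra26} can be neither truncated nor replaced by a finite one. A remark in that paper, which its main theorems do not use, infers the existence of a finite complete family from the fact that $\cS$ is semialgebraic. Theorem~4 shows that this inference fails. Semialgebraicity does give a finite Boolean combination of sign conditions, but not a finite list of inequalities each of which holds on all separable states. Any finite exact polynomial test for four symmetric qubits must therefore distinguish cases, and we leave open the construction of an explicit one.

\end{document}
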